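\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\heit}{ht}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\rH}{\widetilde{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Beyond very well-covered graphs]{Vertex decomposability and regularity\\ beyond very well-covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect $\delta(G)$ of a graph $G$ is twice the difference between the big height of its edge ideal $I(G)$ and its fractional matching number. Up to isolated vertices, the graphs of defect zero are the very well-covered graphs. For these, Mahmoudi, Mousivand, Crupi, Rinaldo, Terai and Yassemi proved that Cohen-Macaulayness implies vertex decomposability and that $\reg(R/I(G))$ is the induced matching number. We show that every graph has an induced subgraph consisting of $p$ disjoint edges and $q\le\delta(G)$ disjoint $5$-cycles such that $p+2q\le \reg(R/I(G))\le p+2q+(\delta(G)-q)/2$. The upper bound is sharp for every value of the defect, and it gives an exact formula for the regularity in defect one. We also prove that Cohen-Macaulay graphs of defect one are vertex decomposable.
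\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. For a finite simple graph $G$ on $n$ vertices, let $R$ be the polynomial ring over $k$ whose variables are the vertices, and let $I(G)\subset R$ be the ideal generated by the products $xy$ with $xy\in E(G)$. This \emph{edge ideal} is the Stanley-Reisner ideal of the complex $\Delta_G$ of independent sets of $G$. We call $G$ Cohen-Macaulay, shellable or vertex decomposable when $\Delta_G$ has that property. Let $a(G)$ be the induced matching number of $G$, that is, the largest number of pairwise $3$-disjoint edges. Katzman \cite{K} observed that $\reg(R/I(G))\ge a(G)$.

A graph is \emph{well-covered} if it has no isolated vertex and $\Delta_G$ is pure. Such a graph has $2\heit I(G)\ge n$, and it is \emph{very well-covered} if equality holds. Building on \cite{CRT} and \cite{Ku}, Mahmoudi, Mousivand, Crupi, Rinaldo, Terai and Yassemi \cite{M} proved two theorems about a very well-covered graph $G$: if $G$ is Cohen-Macaulay then it is vertex decomposable, and in all cases $\reg(R/I(G))=a(G)$.

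The first theorem is also known for well-covered graphs in which certain short cycles are forbidden, and for well-covered K\"onig graphs \cite{BC,CCR}. Jayanthan and Selvaraja \cite{JS} extended the second to the powers of $I(G)$, for the same class of graphs. The second theorem fails for the $5$-cycle, which has $2\heit I(G)=n+1$. Seyed Fakhari and Yassemi \cite{SY} took $5$-cycles into account. They showed that $\reg(R/I(G))$ is always at least
$$b(G)=\max\{p+2q~|~pK_2\sqcup qC_5\text{ is an induced subgraph of }G\},$$
with equality for Cohen-Macaulay graphs of girth at least five.

We measure how far an arbitrary graph is from being very well-covered by its \emph{defect}
$$\delta(G)=2\bight I(G)-2\nu^*(G).$$
Here $\bight I(G)$ is the largest size of a minimal vertex cover and $\nu^*(G)$ is the fractional matching number. The defect is a nonnegative integer, and it equals $2\heit I(G)-n$ if $G$ is well-covered. It is zero exactly when $G$ is very well-covered after its isolated vertices are removed (Lemma \ref{lem:defect}).

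The closest earlier result that we know is in a recent preprint of Dupont Garc\'ia and Mart\'inez-Bernal. Let $i(G)$ be the least size of a maximal independent set. Their \cite[Theorem 4.1]{DM}, taken with unit weights at level $i(G)$, says that
\begin{equation}\label{eq:DM}
\rH_{r-1}(\Delta_G;k)\ne0\quad\Longrightarrow\quad r\le a(G)+n-2i(G).
\end{equation}
Together with Lemmas \ref{lem:hoch} and \ref{lem:defect} below, this yields
\begin{equation}\label{eq:old}
\reg(R/I(G))\le a(G)+\delta(G).
\end{equation}

We prove the following two theorems.

\begin{thmA}
For a graph $G$ with $\delta(G)\le1$, the following are equivalent:
\begin{itemize}
\item[(1)] $G$ is Cohen-Macaulay;
\item[(2)] $G$ is pure shellable;
\item[(3)] $G$ is pure vertex decomposable.
\end{itemize}
\end{thmA}

\begin{thmB}
Every graph $G$ has an induced subgraph $pK_2\sqcup qC_5$ with $p\ge0$ and $0\le q\le\delta(G)$ such that
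$$p+2q\ \le\ \reg(R/I(G))\ \le\ p+2q+\frac{\delta(G)-q}{2}.$$
\end{thmB}

The two theorems of \cite{M} are the case $\delta(G)=0$. Theorem B implies \eqref{eq:old} and determines when equality holds in it. It also halves the error term:
$$b(G)\le\reg(R/I(G))\le b(G)+\lfloor\delta(G)/2\rfloor.$$
This is best possible for every value of $\delta(G)$. In particular $\reg(R/I(G))=b(G)$ for every well-covered graph with $2\heit I(G)\le n+1$. For every bipartite graph, unmixed or not, we obtain
$$\reg(R/I(G))\le a(G)+\bight I(G)-\nu(G),$$
where $\nu(G)$ is the matching number. The unmixed case is Kummini's theorem \cite{Ku}.

Theorem B comes from a strengthening of \eqref{eq:DM}. Two tools in its proof also appear in \cite{DM}: inserting faces one at a time into a barycentric subdivision, and splitting the complex into two cones at an independent set $F$ with $|N(F)|=|F|$. The new part is the analysis of the minimal independent sets with $|N(F)|=|F|+1$. It produces both the factor $1/2$ and the $5$-cycles.

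\section{Basic definitions and notations}

For $S\subseteq V(G)$, let $N(S)$ be the set of vertices having a neighbor in $S$, let $N[S]=S\cup N(S)$, and let $G\setminus S$ be the subgraph induced on $V(G)\setminus S$. The largest size of an independent set is $\alpha(G)$. A vertex $x$ is a \emph{leaf} if it has degree one, and is \emph{simplicial} if $N(x)$ is a clique. The number $\nu^*(G)$ is the largest total weight of a nonnegative weighting of the edges in which the edges at each vertex have total weight at most one.

If $F$ is independent, its link in $\Delta_G$ is $\Delta_{G\setminus N[F]}$. Its \emph{star} $\st(F)$ consists of the independent sets disjoint from $N(F)$, and is a cone if $F\neq\emptyset$. Homology is reduced and taken over $k$. We allow the graph with no vertices. Its complex is $\{\emptyset\}$, with $\rH_{-1}=k$.

\begin{defn}
The \emph{surplus} of an independent set $F$ is
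$$\sur(F)=\sur_G(F)=|N(F)|-|F|.$$
Let $\mu(G)\le 0$ be the least surplus of an independent set, the empty set included, and put
$$\lambda(G)=|V(G)|-2i(G).$$
\end{defn}

The next lemma follows from Hochster's formulas; see \cite{KM}.

\begin{lem}\label{lem:hoch}
The number $\reg(R/I(G))$ is the largest $r$ such that $\rH_{r-1}(\Delta_H)\ne0$ for some induced subgraph $H$ of $G$. This maximum is attained by a subgraph $H=G\setminus N[F]$ with $F$ independent, possibly empty.
\end{lem}

\begin{lem}\label{lem:defect}
Let $G$ be a graph on $n$ vertices.
\begin{itemize}
\item[(i)] $\delta(G)=\lambda(G)-\mu(G)$.
\item[(ii)] If $F$ is independent and $L=G\setminus N[F]$, then
$$\lambda(L)+\sur(F)\le\lambda(G)\qquad\text{and}\qquad\lambda(L)\le\delta(L)\le\delta(G).$$
\item[(iii)] $\delta(G)\ge0$, and if $\delta(G)\le1$ then $\Delta_G$ is pure.
\item[(iv)] If $G$ is well-covered, then $\delta(G)=n-2\alpha(G)=2\heit I(G)-n$.
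\end{itemize}
\end{lem}

\begin{proof}
(i) The fractional Berge formula \cite[Chapter 2]{SU} states that
$$2\nu^*(G)=n-\max_{S\subseteq V(G)}\bigl(\mathrm{iso}(G\setminus S)-|S|\bigr),$$
where $\mathrm{iso}$ counts isolated vertices. The isolated vertices of $G\setminus S$ form an independent set whose neighbors lie in $S$. Conversely, an independent set $F$ is isolated in $G\setminus N(F)$. So $2\nu^*(G)=n+\mu(G)$. Since $\bight I(G)=n-i(G)$, (i) follows.

(ii) The union of $F$ and a maximal independent set of $L$ is a maximal independent set of $G$. Hence $i(G)\le i(L)+|F|$. As $n=|V(L)|+|F|+|N(F)|$, this is the first inequality. If $S$ is independent in $L$, then
$$\sur_L(S)=\sur_G(F\cup S)-\sur_G(F)\ge\mu(G)-\sur_G(F).$$
Thus $\mu(G)-\sur_G(F)\le\mu(L)\le0$, and the remaining inequalities follow from (i).

(iii) A maximal independent set $S$ has surplus $n-2|S|$. These numbers all have the same parity and lie in the interval $[\mu(G),\lambda(G)]$, whose length is $\delta(G)$.

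(iv) We need $\mu(G)=0$. This is due to Berge \cite{Be}, and we recall the argument. Suppose that $F$ is an inclusion-minimal independent set of negative surplus. Choose a maximal independent set $W$ containing a vertex of $N(F)$. Then $D=W\cap F$ is a proper subset of $F$, so $\sur(D)\ge0$. Since $W\cap N(F)\subseteq N(F)\setminus N(D)$, the independent set $(W\setminus N(F))\cup F$ has at least $|W|-\sur(F)+\sur(D)>|W|$ elements. This contradicts purity.
\end{proof}

Isolated vertices do not change $\delta(G)$. So, up to isolated vertices, the graphs with $\delta(G)\le1$ are the well-covered graphs with $2\heit I(G)\le n+1$.

Vertex decomposability is understood as in \cite{M}, where purity is not part of the definition. It is unaffected by isolated vertices. We use it only through the following criterion.

\begin{lem}[{\cite[Lemma 4.2]{DE}}]\label{lem:DE}
Let $x\ne y$ be vertices with $N[x]\subseteq N[y]$. If $G\setminus\{y\}$ and $G\setminus N[y]$ are vertex decomposable, then so is $G$.
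\end{lem}

\begin{lem}[Kozlov \cite{Ko}]\label{lem:cycle}
For $n\ge3$, the complex $\Delta_{C_n}$ is homotopy equivalent to a sphere, or to a wedge of two spheres, of dimension $\lfloor (n+1)/3\rfloor-1$.
\end{lem}

Finally, we recall some standard facts about a Cohen-Macaulay complex. It is pure, and its links are Cohen-Macaulay. Its reduced homology vanishes below the top dimension, so it is connected if its dimension is positive. Any two of its facets are joined by a sequence of facets in which consecutive members differ by the exchange of one vertex. In particular, by Lemma \ref{lem:cycle}, the graphs $C_4$ and $C_7$ are not Cohen-Macaulay.

\section{Cohen-Macaulay case}

In this section we show that the $5$-cycle is the only Cohen-Macaulay graph of defect at most one that has an edge but no simplicial vertex. Theorem A then follows by induction.

\begin{lem}\label{lem:min}
Let $G$ be Cohen-Macaulay without isolated vertices, and let $x$ be a vertex whose neighborhood is inclusion-minimal among the neighborhoods of vertices. Then $L=G\setminus N[x]$ is Cohen-Macaulay without isolated vertices, and $\delta(L)=\delta(G)-\deg x+1$. In particular $\deg x\le\delta(G)+1$.
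\end{lem}

\begin{proof}
An isolated vertex $u$ of $L$ has $N(u)\subseteq N(x)$, hence $N(u)=N(x)$. Then each facet of $\Delta_G$ contains both or neither of $u$ and $x$. Both kinds occur, because $x$ has a neighbor, and exchanges of one vertex cannot lead from one kind to the other. So $L$ has no isolated vertex. Now apply Lemma \ref{lem:defect}(iv) to $G$ and $L$, using $\alpha(L)=\alpha(G)-1$.
\end{proof}

\begin{prop}\label{prop:simp}
Let $G$ be a nonempty Cohen-Macaulay graph with $\delta(G)\le1$. If $G$ has no simplicial vertex, then $G=C_5$.
\end{prop}

\begin{proof}
All degrees are at least two. Choose $x$ and $L$ as in Lemma \ref{lem:min}. Then $\deg x=2$ and $\delta(L)=0$, and $N(x)=\{y,z\}$ with $y$ and $z$ nonadjacent. Put $m=\alpha(L)=\alpha(G)-1\ge1$. Being very well-covered, $L$ has a perfect matching \cite{Fa}. We call its $m$ edges \emph{pairs} and write $u'$ for the partner of $u$.

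Let $U$ be the set of vertices of $L$ adjacent to $y$ or $z$. Every leaf of $L$ lies in $U$, since $G$ has no leaf. The graph
$$H=L\setminus U=G\setminus N[\{y,z\}]$$
is Cohen-Macaulay, and its maximal independent sets have $m-1$ elements.

Suppose first that $m=1$, so that $L$ is an edge $tt'$ with $t,t'\in U$. If $t$ is adjacent to both $y$ and $z$, then so is $t'$, because $t'$ is not simplicial. Then $\{y,z\}$ is a connected component of $\Delta_G$, which is impossible. By symmetry, each of $t,t'$ is adjacent to exactly one of $y,z$. They are not adjacent to the same one, because $t$ is not simplicial. So $G=C_5$.

Now suppose that $m\ge2$, so that $H$ is nonempty. We derive a contradiction. For $u\in V(H)$, choose a vertex $t(u)$ of $L$ whose neighborhood in $L$ is inclusion-minimal among those contained in $N_L(u)$. By Lemma \ref{lem:min} applied to $L$, the vertex $t(u)$ is a leaf of $L$. Thus $t(u)\in U$, and $u$ is adjacent to $t(u)'$. Note that
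\begin{equation}\label{eq:pair}
\text{if $t(u)$ and $t(w)$ lie in the same pair, then $t(u)=t(w)$.}
\end{equation}
Indeed, otherwise the leaf $t(w)=t(u)'$ of $L$ would have the two neighbors $t(u)\in U$ and $u\notin U$.

A maximal independent set of $H$ misses exactly one pair. If it contains $u$, this pair is $\{t(u),t(u)'\}$. By \eqref{eq:pair}, the function $u\mapsto t(u)$ is therefore constant on each connected component of $\Delta_H$.

\smallskip
\noindent{\bf Case 1.} \emph{There is a vertex $t$ with $t(u)=t$ for all $u\in V(H)$.}

Then $t'$ is adjacent to every vertex of $H$, so $t'\in U$. Let $S$ be a maximal independent set of $H$. It meets every pair except $\{t,t'\}$, so the vertex set of $G\setminus N[S]$ is $\{x,y,z,t\}$. This graph is Cohen-Macaulay, so it is not $C_4$. Hence $t$ is adjacent to exactly one of $y,z$, say $y$. Since $t$ is not simplicial, $t'$ is not adjacent to $y$. So $t'$ is adjacent to $z$.

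The graph $G'=G\setminus N[y]$ is Cohen-Macaulay with $\alpha(G')=m$. It contains $z$ and $t'$, and its vertices are covered by the edge $zt'$ and the $m-1$ pairs other than $\{t,t'\}$. So each facet of $\Delta_{G'}$ contains exactly one of $z$ and $t'$. A facet containing $z$ lies in $\{z\}\cup V(H)$, while a facet containing $t'$ is disjoint from this set. Thus $\Delta_{G'}$ is disconnected of dimension $m-1\ge1$, a contradiction.

\smallskip
\noindent{\bf Case 2.} \emph{There are $u,w\in V(H)$ such that $t_1=t(u)$ and $t_2=t(w)$ are distinct.}

Then $\Delta_H$ is disconnected, so it has dimension zero and $m=2$. By \eqref{eq:pair} we have $V(L)=\{t_1,t_1',t_2,t_2'\}$. Hence $U=\{t_1,t_2\}$, $u=t_2'$ and $w=t_1'$, and $L$ is the path $t_1t_1't_2't_2$. The vertex set of $G\setminus N[t_2']$ is $\{x,y,z,t_1\}$, so as before $t_1$ is adjacent to exactly one of $y,z$. The same holds for $t_2$. Since neither $y$ nor $z$ is a leaf, $G=C_7$, a contradiction.
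\end{proof}

\begin{proof}[Proof of Theorem A]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ hold for all complexes. We prove $(1)\Rightarrow(3)$ by induction on $|V(G)|$. We may assume that $G$ is nonempty and has no isolated vertex. The graph $C_5$ is vertex decomposable, so by Proposition \ref{prop:simp} we may also assume that $G$ has a simplicial vertex $x$. For each vertex $v$, the graph $G\setminus N[v]$ is Cohen-Macaulay of defect at most one, by Lemma \ref{lem:defect}(ii). So it is vertex decomposable.

We finish with the usual argument for a simplicial vertex (compare \cite{DE,W}). Write $N(x)=\{v_1,\dots,v_d\}$ and $G_j=G\setminus\{v_1,\dots,v_j\}$. The graph $G_d$ is $G\setminus N[x]$ together with an isolated vertex, so it is vertex decomposable. In $G_{j-1}$ we have $N[x]\subseteq N[v_j]$. Deleting $v_j$ from $G_{j-1}$ gives $G_j$, and deleting its closed neighborhood gives $G\setminus N[v_j]$. By Lemma \ref{lem:DE} and descending induction on $j$, the graph $G_0=G$ is vertex decomposable.
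\end{proof}

\section{Regularity in the general case}

We first show that the homology of a complex is carried by unions of certain faces. The insertion argument in the proof is of the same kind as \cite[Lemma 3.3]{DM}.

\begin{lem}\label{lem:strip}
Let $\Delta$ be a simplicial complex, let $r\ge1$, and let $\mathcal A$ be a family of nonempty faces. Assume that $\rH_{r-2}(\lk_\Delta\sigma)=0$ for every nonempty face $\sigma$ that contains no member of $\mathcal A$. If a subcomplex $\Sigma$ contains every face of $\Delta$ that is a union of members of $\mathcal A$, then $\rH_{r-1}(\Sigma)\to\rH_{r-1}(\Delta)$ is surjective.
\end{lem}

\begin{proof}
We identify posets with their order complexes. Let $Q$ be the poset of nonempty faces of $\Delta$, so that $Q$ is the barycentric subdivision of $\Delta$. Let $P\subseteq Q$ consist of the faces that contain a member of $\mathcal A$.

Add the elements of $Q\setminus P$ to $P$ one at a time, in order of nonincreasing cardinality. When $\sigma$ is added, all faces properly containing $\sigma$ are present, and no proper subface of $\sigma$ is present. So this step attaches a cone along the barycentric subdivision of $\lk_\Delta\sigma$. The relative homology of the step in degree $r-1$ is $\rH_{r-2}(\lk_\Delta\sigma)=0$. Hence $\rH_{r-1}(P)\to\rH_{r-1}(Q)$ is surjective.

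For $\sigma\in P$, let $\rho(\sigma)$ be the union of the members of $\mathcal A$ contained in $\sigma$. The map $\rho\colon P\to Q$ preserves order and satisfies $\rho(\sigma)\subseteq\sigma$. By the order homotopy theorem \cite[Section 10]{Bj}, it is homotopic to the inclusion. Its values are faces of $\Sigma$, so the surjection factors through $\rH_{r-1}(\Sigma)$.
\end{proof}

The following theorem implies \eqref{eq:DM}, because $p+q\le a(G)$.

\begin{thm}\label{thm:hom}
If $\rH_{r-1}(\Delta_G)\ne0$, then $G$ has an induced subgraph $pK_2\sqcup qC_5$, with $p,q\ge0$, such that
\begin{equation}\label{eq:hom}
q\le\lambda(G)\qquad\text{and}\qquad 2r\le 2p+3q+\lambda(G).
\end{equation}
\end{thm}

\begin{proof}
Let $G$, with a given $r$, be a counterexample with as few vertices as possible. The empty graph satisfies \eqref{eq:hom} with $r=p=q=0$. So $G$ is nonempty and $r\ge1$. It has no isolated vertex, since cones are acyclic.

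The graph $G$ is connected. Indeed, if $G=G_1\sqcup G_2$ with both parts nonempty, then $\Delta_G$ is the join of $\Delta_{G_1}$ and $\Delta_{G_2}$. The K\"unneth formula gives $r=r_1+r_2$ with $\rH_{r_j-1}(\Delta_{G_j})\ne0$ for $j=1,2$. Since $\lambda$ is additive, the sum of the inequalities \eqref{eq:hom} for $G_1$ and $G_2$ gives those for $G$.

Call a set an \emph{atom} if it is inclusion-minimal among the nonempty independent sets of surplus at most one. Thus every nonempty proper subset of an atom has surplus at least two. We use the atoms to show that $G$ is a cycle.

\smallskip
\noindent{\bf Claim 1.} \emph{If a subcomplex $\Sigma$ of $\Delta_G$ contains every independent set that is a union of atoms, then $\rH_{r-1}(\Sigma)\ne0$.}

\smallskip
\noindent\emph{Proof of Claim 1.}
Let $F$ be a nonempty independent set that contains no atom, and put $L=G\setminus N[F]$. Then $\sur(F)\ge2$, so $\lambda(L)\le\lambda(G)-2$ by Lemma \ref{lem:defect}(ii). If $\rH_{r-2}(\Delta_L)\ne0$, then by minimality $L$ has an induced $pK_2\sqcup qC_5$ with $q\le\lambda(L)$ and $2(r-1)\le2p+3q+\lambda(L)$. This subgraph satisfies \eqref{eq:hom} for $G$, a contradiction. So $\rH_{r-2}(\Delta_L)=0$, and Lemma \ref{lem:strip} applies.

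\smallskip
\noindent{\bf Claim 2.} \emph{There are no nonempty independent sets $F$ and $T$ such that}
\begin{itemize}
\item[(a)] $T\subseteq N(F)$ \emph{and} $F\subseteq N(T)$;
\item[(b)] $N(T)\subseteq N(A)$ \emph{for every atom $A$ that meets $N(F)$};
\item[(c)] $\sur(T)\ge|N(F)\setminus T|$.
\end{itemize}

\smallskip
\noindent\emph{Proof of Claim 2.}
Suppose that $F$ and $T$ exist, and let $\sigma$ be an independent union of atoms. If $\sigma$ misses $N(F)$, then $\sigma\in\st(F)$. Otherwise $\sigma$ contains an atom $A$ that meets $N(F)$. Then $\sigma$ misses $N(A)\supseteq N(T)$, so $\sigma\in\st(T)$. By Claim 1,
$$\rH_{r-1}(\st(F)\cup\st(T))\ne0.$$
The two stars are cones. Their intersection is $\Delta_H$, where
$$H=G\setminus(N(F)\cup N(T))=G\setminus(N[F]\cup N[T])$$
by (a). The Mayer-Vietoris sequence gives $\rH_{r-2}(\Delta_H)\ne0$. So $H$ has an induced $pK_2\sqcup qC_5$ with $q\le\lambda(H)$ and $2(r-1)\le2p+3q+\lambda(H)$. An edge between $F$ and $T$ has no end in $H$ or adjacent to $H$. Adding such an edge gives an induced $(p+1)K_2\sqcup qC_5$ in $G$. To reach a contradiction, it remains to show that $\lambda(H)\le\lambda(G)$.

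The graph $L=G\setminus N[T]$ consists of $H$ and $c=|N(F)\setminus N[T]|$ further vertices, and $c\le\sur(T)$ by (c). A maximal independent set of $H$ extends to one of $L$ by adding at most $c$ vertices. So $i(L)\le i(H)+c$, that is, $\lambda(L)\ge\lambda(H)-c$. Lemma \ref{lem:defect}(ii) now gives $\lambda(G)\ge\lambda(L)+\sur(T)\ge\lambda(H)$.

\smallskip
\noindent{\bf Claim 3.} \emph{Every atom has surplus exactly one.}

\smallskip
\noindent\emph{Proof of Claim 3.}
If $x$ were a leaf with neighbor $y$, then $F=\{x\}$ and $T=\{y\}$ would contradict Claim 2. So all degrees are at least two, which settles the atoms of size one. If $A$ is a larger atom and $v\in A$, then $2\le\sur(A\setminus\{v\})\le\sur(A)+1$.

\smallskip
\noindent{\bf Claim 4.} \emph{If $A$ and $F$ are atoms and $A$ meets $N(F)$, then $A\subseteq N(F)$, $F\subseteq N(A)$ and $|A|=|F|$.}

\smallskip
\noindent\emph{Proof of Claim 4.}
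The sets $A_0=A\cap N(F)$ and $F_0=F\cap N(A)$ are nonempty. Since $F\setminus F_0$ has no neighbor in $A$, we have $N(F\setminus F_0)\subseteq N(F)\setminus A_0$. Therefore
$$\sur(F\setminus F_0)\le 1-|A_0|+|F_0|.$$
If $|A_0|\ge|F_0|$, the minimality of $F$ forces $F_0=F$. If moreover $|A_0|>|F_0|$, then $|A_0|\ge|F|+1=|N(F)|$, so $N(F)\subseteq A$. The same holds with $A$ and $F$ exchanged. Thus one of the following occurs:
\begin{itemize}
\item[(1)] $N(F)\subseteq A$;
\item[(2)] $N(A)\subseteq F$ and $A\subseteq N(F)$;
\item[(3)] $A\subseteq N(F)$, $F\subseteq N(A)$ and $|A|=|F|$.
\end{itemize}

Suppose that (1) holds, and put $T=N(F)$. As a nonempty subset of an atom, $T$ is independent and has positive surplus. So (c) holds, and (a) holds because $G$ has no isolated vertex. Let $A'$ be any atom that meets $T$. By the three alternatives for $A'$ and $F$, either $T\subseteq A'$ or $A'\subseteq T\subseteq A$. In the latter case $A'=A$ by minimality. So $T\subseteq A'$ in both cases, and (b) holds. This contradicts Claim 2. Hence (1) is impossible. By symmetry so is (2), and (3) remains.

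\smallskip
\noindent{\bf Claim 5.} \emph{The graph $G$ is a cycle.}

\smallskip
\noindent\emph{Proof of Claim 5.}
An atom exists, for otherwise Claim 1 would apply to $\Sigma=\{\emptyset\}$, whereas $r\ge1$. Let $F$ be any atom. Some atom meets $N(F)$, for otherwise Claim 1 would apply to the cone $\st(F)$. By Claim 4, every such atom is a subset of size $|F|$ of the set $N(F)$, which has size $|F|+1$.

Suppose that all these atoms have the same neighborhood, and let $T$ be one of them. Then (a) holds by Claim 4, (b) holds by assumption, and $\sur(T)=1=|N(F)\setminus T|$. This contradicts Claim 2.

So there are atoms $A,A'\subseteq N(F)$ with $N(A)\ne N(A')$. We have $A\cup A'=N(F)$ and $|A\cap A'|=|F|-1$. If $|F|\ge2$, then $A\cap A'$ is a nonempty proper subset of an atom, and so
$$|N(A\cap A')|\ge|F|+1=|N(A)|=|N(A')|.$$
This gives $N(A)=N(A\cap A')=N(A')$, a contradiction. Hence every atom is a single vertex of degree two, and its two neighbors are again atoms. Since $G$ is connected, it is a cycle.

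\smallskip
Write $G=C_n$. By Lemma \ref{lem:cycle} we have $r=\lfloor(n+1)/3\rfloor$. Also $a(C_n)=\lfloor n/3\rfloor$ and $\lambda(C_n)=n-2\lceil n/3\rceil\ge0$.
\begin{itemize}
\item If $n\not\equiv2\pmod 3$, take $(p,q)=(r,0)$.
\item If $n=3m+2$ with $m\ge2$, then $r=m+1$ and $\lambda(G)=m$. Take $(p,q)=(m,0)$.
\item If $n=5$, then $r=2$ and $\lambda(G)=1$. Take $(p,q)=(0,1)$.
\end{itemize}
In each case \eqref{eq:hom} holds, so $G$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $r=\reg(R/I(G))$. By Lemma \ref{lem:hoch}, there is an independent set $F$ such that $L=G\setminus N[F]$ has $\rH_{r-1}(\Delta_L)\ne0$. We have $\lambda(L)\le\delta(G)$ by Lemma \ref{lem:defect}(ii). So Theorem \ref{thm:hom} gives an induced $pK_2\sqcup qC_5$ with $q\le\delta(G)$ and $2r\le2p+3q+\delta(G)$. This is the upper bound. The independence complex of $pK_2\sqcup qC_5$ is a sphere of dimension $p+2q-1$, so $p+2q\le r$ by Lemma \ref{lem:hoch}.
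\end{proof}

\begin{cor}\label{cor:main}
Let $G$ be a graph, and put $\delta=\delta(G)$ and $r=\reg(R/I(G))$.
\begin{itemize}
\item[(i)] $b(G)\le r\le b(G)+\lfloor\delta/2\rfloor$.
\item[(ii)] If $\delta\le1$, then $r=b(G)$ over every field. If $\delta=0$, then $r=a(G)$.
\item[(iii)] $r\le a(G)+\delta$. Equality holds if and only if $a(G)\ge\delta$ and $G$ has an induced subgraph $(a(G)-\delta)K_2\sqcup\delta C_5$.
\item[(iv)] If $G$ has no induced $C_5$, then $r\le a(G)+\bight I(G)-\nu^*(G)$.
\item[(v)] If $G$ has no induced $2C_5$, then $r\le a(G)+\bight I(G)-\nu(G)$.
\end{itemize}
\end{cor}

\begin{proof}
Lemma \ref{lem:hoch} gives $b(G)\le r$. Take $p,q$ as in Theorem B. Then $p+2q\le b(G)$, which gives (i) and the first part of (ii). Choosing one edge in each component of $pK_2\sqcup qC_5$ shows that $p+q\le a(G)$. Hence
\begin{equation}\label{eq:chain}
r\le p+q+\frac{q+\delta}{2}\le a(G)+\frac{q+\delta}{2}\le a(G)+\delta.
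\end{equation}
This completes (ii). Equality throughout \eqref{eq:chain} forces $q=\delta$ and $p=a(G)-\delta$. Conversely, such a subgraph gives $r\ge b(G)\ge a(G)+\delta$. This proves (iii). In (iv) we have $q=0$. In (v) we have $q\le1$, so \eqref{eq:chain} and $\nu(G)\le\nu^*(G)$ give $r\le a(G)+\bight I(G)-\nu(G)+\frac12$, and $r$ is an integer.
\end{proof}

\begin{rem}\label{rem:sharp}
These bounds are sharp. Let $\Pi$ be the complement of $C_6$. Its independence complex is a hexagon. So $\Pi$ is well-covered of defect $2$ and regularity $2$, and it has no induced $2K_2$ or $C_5$. In particular, the formula $r=b(G)$ fails in defect two.

All the invariants involved are additive on disjoint unions. The well-covered graph $p_0K_2\sqcup q_0C_5\sqcup m\Pi$ has defect $q_0+2m$ and regularity $p_0+2q_0+2m$. Among its induced subgraphs $pK_2\sqcup qC_5$, the upper bound of Theorem B is largest for $(p,q)=(p_0+m,q_0)$, and it then equals the regularity. Taking $q_0\in\{0,1\}$ gives equality in the upper bound of (i) for every value of $\delta$. The bipartite graph $mC_8$ has $r=3m$, $a=2m$, $\bight I=5m$ and $\nu=\nu^*=4m$, so it gives equality in (iv) and (v).

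The coefficient $1/2$ cannot be lowered for connected graphs either. Add to $m\Pi$ a vertex $w$ adjacent to one vertex of each component, and attach a leaf to $w$. The resulting graph is connected and well-covered, with $\delta=2m$, $r\ge2m$ and $b\le m+1$.
\end{rem}

We also obtain an extension of the theorem of \cite{JS} on powers. It depends on the following formula from the preprint \cite[Theorem 1.1]{DM}; see also \cite{CH} for the first two equalities. If $G$ has an edge and $s\ge1$, then
\begin{equation}\label{eq:powers}
\reg I(G)^s=\reg\overline{I(G)^s}=\reg I(G)^{(s)}=\max\{s+r,\ 2s+r'\}.
\end{equation}
Here $r=\reg(R/I(G))$, and $r'$ is the maximum of $\reg(R/I(G\setminus N[e]))$ over all edges $e$. Nothing above uses \eqref{eq:powers}.

\begin{cor}
Let $G$ be a graph with an edge and with $\delta(G)\le1$, and let $s\ge2$. The common regularity of $I(G)^s$, $\overline{I(G)^s}$ and $I(G)^{(s)}$ is $2s+b(G)-1$ if $a(G)\ge2$, and is $2s$ if $a(G)=1$.
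\end{cor}

\begin{proof}
If $a(G)=1$, then $r'=0$, and $r\le2$ by Corollary \ref{cor:main}(iii). So the maximum in \eqref{eq:powers} is $2s$.

Let $a(G)\ge2$. By Theorem B there is an induced $pK_2\sqcup qC_5$ with $q\le1$ and $p+2q=r=b(G)$. We may assume that $p\ge1$, since otherwise $r=2$ and we can take $2K_2$ instead. Choosing for $e$ one of the $p$ edges gives $r'\ge r-1$. On the other hand $r'\le r-1$, because the disjoint union of any edge $e$ with $G\setminus N[e]$ is an induced subgraph of $G$. So the maximum in \eqref{eq:powers} is $2s+r-1$.
\end{proof}

We have not determined the exact range of Theorem A. Van Tuyl's census \cite{VT} shows that the smallest Cohen-Macaulay graphs that are not vertex decomposable have $11$ vertices and independence number $3$. So Theorem A fails in defect $5$. We also do not know whether the hypothesis in Corollary \ref{cor:main}(v) is needed.

\begin{ques}
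Is every Cohen-Macaulay graph with $\delta(G)\le4$ vertex decomposable? Does $\reg(R/I(G))\le a(G)+\bight I(G)-\nu(G)$ hold for every graph $G$?
\end{ques}

\end{document}
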